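\documentclass[runningheads,envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\IR}[1]{\text{\normalfont\sffamily\small#1}}
\newcommand{\sgi}{\mathrm{sgi}}
\newcommand{\smgi}{\mathrm{smgi}}
\newcommand{\abstr}{\mathrm{abstr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Th}{\mathrm{GndTh}(\mathcal{B})}
\newcommand{\SB}{\Sigma_\mathrm{B}}
\newcommand{\HSP}{\mathrm{HSP}_\mathrm{Base}}
\newcommand{\Npre}{N^\mathrm{pre}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\Num}{\mathbb{D}}
\newcommand{\wrt}{w.\,r.\,t.}

\begin{document}

\title{A Direct Completeness Proof for Hierarchic~Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hierarchic superposition combines first-order saturation with a solver
for a background theory. Baumgartner and Waldmann showed that the
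calculus with weak abstraction is refutationally complete for
sufficiently complete clause sets over compact background
specifications. Their proof encodes a background model by clauses and
then reduces the claim to the completeness of standard superposition.
We give a short proof that needs neither step. A single recursion on
ground terms extends the background model, and a least false clause is
excluded in three cases. The construction also works without
compactness. This reduces the completeness theorems for the ground
background-sorted term fragment and for linear arithmetic to statements
about the input clauses, and removes their restrictions on
simplification.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Verification problems often mix a fixed background theory, such as the
integers, with free operators that are described by first-order axioms.
The hierarchic superposition calculus of Bachmair, Ganzinger, and
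Waldmann~\cite{BGW94} treats the free operators by superposition and
hands the resulting background clauses to a specialized prover.
Baumgartner and Waldmann~\cite{BW13,BW19} strengthened it by weak
abstraction and by a second kind of background variable. Their general
completeness theorem \cite[Sect.~7]{BW19} says that, over a compact
background specification, the calculus refutes every unsatisfiable and
sufficiently complete clause set.

The proof in~\cite{BW19} has several layers. A background model is
encoded by a reduced convergent rewrite system and a set of
disequations. These are joined with the reduced instances of the given
clauses. Redundancy and saturation are transferred to the new set, and
the completeness theorem for standard superposition~\cite{BG94} then
builds a second rewrite system from it.

A small example shows why the encoding can be avoided. Weak abstraction
turns $\mathsf{P}(\alpha+1)$ into
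$\mathsf{P}(X) \lor X \not\approx \alpha+1$. If $\alpha$ has the value
$1$, then the instances with $X \mapsto \alpha+1$, $X \mapsto 1+1$, and
$X \mapsto 2$ are equivalent. Only the last one can be a least false
clause, and in it nothing remains to be evaluated below $\mathsf{P}$.
The same happens in general: a least false clause never calls for an
inference with an equation of the background model. That model can
therefore serve as the base case of a recursion, and need not be
represented by clauses.

We prove the general theorem in this way, in its static and its dynamic
form (Thm.~\ref{thm:main}).
Sections~\ref{sec:prelim}--\ref{sec:calculus} recall the definitions
and establish the syntactic facts that are needed, and
Sect.~\ref{sec:completeness} contains the model construction. The only
outside results used are the existence of most general unifiers, the
well-foundedness of multiset orderings, and the compactness of
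first-order logic. No rewrite system or confluence argument occurs.

The other completeness theorems of~\cite{BW19} concern locally
sufficiently complete sets, the ground background-sorted term fragment,
and linear arithmetic. In Sects.~\ref{sec:local}--\ref{sec:la} we obtain
all three by moving the model of Sect.~\ref{sec:completeness} onto a
suitable background model. For the two fragments this replaces the
invariants on derivations in~\cite{BW19}, as well as the
Fourier--Motzkin elimination and Dickson's lemma used there.

\paragraph{Related Work.}
The calculus and the completeness statements are due to Baumgartner and
Waldmann, whose reduction follows~\cite{BGW94}. Local sufficient
completeness is due to Kruglov~\cite{Kruglov13}. The method of the least
false clause is that of Bachmair and Ganzinger~\cite{BG94,BG01}, and our
``reasons'' are a variant of their productive clauses. Equality
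interpretations were built along an ordering already by
Peterson~\cite{Peterson83} and by Hsiang and Rusinowitch~\cite{HR91},
and Waldmann~\cite{Waldmann24} runs a model construction over terms
instead of clauses. The transformation in Sect.~\ref{sec:local}
generalizes the removal of junk in \cite[Sect.~8]{BW19}. Its use in
Sect.~\ref{sec:gbt} follows the idea of Nelson and Oppen~\cite{NO79}
that two models need only agree on the equations between shared terms.
The map in Sect.~\ref{sec:la} is related to the projections used for
complete instantiation~\cite{GM09,HVW17}.

\section{Hierarchic Specifications and Orderings}
\label{sec:prelim}

The setting is that of~\cite{BW19}. We fix a many-sorted signature
$\Sigma$ without empty sorts and a subsignature $\SB$. The sorts and
operators of $\SB$, and the variables of these sorts, are called
\emph{background} (BG); all others are called \emph{foreground} (FG).
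Clauses are multisets of literals $s \approx t$ and $s \not\approx t$,
whose \emph{sides} $s,t$ are unordered. An atom $P(\dots)$ stands for an
equation $P(\dots) \approx \mathit{true}_P$ of a sort reserved for this
purpose. A term, literal, or clause is BG if all its operators and
variables are, and FG otherwise. A FG term may have a BG sort.

Some BG variables are \emph{abstraction variables} ($X$); all other
variables are \emph{ordinary} ($y$). We write $\zeta$ for a variable of
either kind. A BG term without ordinary variables is \emph{pure}. A
substitution is \emph{simple} if it maps abstraction variables to pure
BG terms. Thus simple instances of pure BG terms are pure BG terms, and
all instances of FG terms are FG terms. The set of simple ground
instances of a clause or clause set $N$ is $\sgi(N)$.

The \emph{BG specification} is given by a nonempty class $\B$ of
term-generated $\SB$-interpretations, closed under isomorphism. Certain
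BG constants may be designated as \emph{domain elements}; distinct
domain elements have distinct values in every member of $\B$. The set
$\Th$ consists of the ground BG clauses that hold in all members of
$\B$. A clause set is \emph{$\B$-satisfiable} if its ground instances
are true in some $\Sigma$-interpretation whose restriction to $\SB$ lies
in $\B$. This interpretation can always be replaced by its
term-generated part. The class $\B$ is \emph{compact} if every
$\B$-unsatisfiable set of BG clauses has a finite $\B$-unsatisfiable
subset.

\begin{definition}[Sufficient completeness]
A ground term is \emph{named} in an interpretation $J$ if it has the
same value in $J$ as some ground BG term. A clause set $N$ is
\emph{sufficiently complete} if all ground BG-sorted terms are named in
every model of $\sgi(N) \cup \Th$.
\end{definition}

We fix a well-founded ordering $\succ$ on terms that is compatible with
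contexts, stable under simple substitutions, and total on ground terms.
Among ground terms, domain elements are smaller than all other terms,
BG terms are smaller than FG terms, and proper subterms of $t$ are
smaller than $t$.\footnote{The subterm property is automatic if there is
  only one sort. With several sorts it is the usual assumption for
  superposition (cf.~\cite{BBCW20}). It is used tacitly in
  \cite[Sect.~7]{BW19}.}
Literals $s \approx t$ and $s \not\approx t$ are compared as the
multisets $\{s,t\}$ and $\{s,s,t,t\}$, and clauses as multisets of
literals. A literal is \emph{maximal} (\emph{strictly maximal}) in a
clause if none of the remaining literals is larger (larger or equal).

\section{Weak Abstraction}
\label{sec:abstraction}

\begin{definition}[Weak abstraction]
An occurrence of a BG term $q$ as an argument of an operator $f$ is a
\emph{target} if $q$ is neither a variable nor a domain element, and
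either $f$ is FG or one of the other arguments is not a pure BG term. A
clause without targets is \emph{weakly abstracted}. The clause
$\abstr(C)$ results from $C$ by replacing $C[q]$ with
$C[\zeta] \lor \zeta \not\approx q$ as long as there is a target $q$.
Here $\zeta$ is new, and it is an abstraction variable if and only if
$q$ is pure.
\end{definition}

In \cite[Sect.~11]{BW19}, domain elements may be targets as well. All
proofs below apply to that variant too.

\begin{lemma}
\label{lem:abstr}
Let $C\theta$ be a simple ground instance of $C$. Then $\sgi(\abstr(C))$
contains a clause
$C\theta \lor \bigvee_i q_i\theta \not\approx q_i\theta$, where the
$q_i$ are targets of $C$. In particular,
$\sgi(\abstr(C)) \models \sgi(C)$.
\end{lemma}
\begin{proof}
Consider a step from $C[q]$ to $C' = C[\zeta] \lor \zeta \not\approx q$,
and put $\zeta\theta = q\theta$. Then $\theta$ is still simple, and
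$C'\theta = C\theta \lor q\theta \not\approx q\theta$. The BG terms
$\zeta$ and $q$ are both pure or both not pure, so every target of $C'$
stems from a target of $C$ with the same instance under $\theta$. The
claim follows by induction on the number of steps.
\qed
\end{proof}

\begin{lemma}
\label{lem:targets}
Let $v$ be a term without targets and let $\sigma$ be simple. Then every
target of $v\sigma$ lies within $\zeta\sigma$ for some variable $\zeta$
of $v$. If $v\sigma$ is a ground FG term, the same holds for each of its
BG subterms that is not a domain element.
\end{lemma}
\begin{proof}
Suppose that $q$ is a non-variable subterm of $v$ and $q\sigma$ is a
target. Then $q$ is a BG term. Moreover, if a sibling of $q\sigma$ is
not a pure BG term, then neither is the corresponding sibling of $q$. So
$q$ is a target of $v$, a contradiction. The second claim follows
because each maximal BG subterm of a ground FG term is a domain element
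or a target.
\qed
\end{proof}

\section{Base Inference System}
\label{sec:calculus}

A selection function marks some, possibly none, of the negative FG
literals of each clause. Given a substitution $\sigma$, we call a
literal $L$ of a clause $C$ \emph{(strictly) eligible} if $L$ is
selected, or if nothing is selected in $C$ and $L\sigma$ is (strictly)
maximal in $C\sigma$.

The calculus $\HSP$ has the following rules. Their premises are weakly
abstracted and variable-disjoint. In the first three rules, $\sigma$ is
a simple, idempotent most general unifier of the two terms indicated,
and their common instance must not be a pure BG term.
\[
\IR{Equality resolution}\quad
\frac{s \not\approx t \lor C}{\abstr(C\sigma)}
\]
where $\sigma$ unifies $s$ and $t$, and $s \not\approx t$ is eligible.
\[
\IR{Superposition}\quad
\frac{l \approx r \lor D \qquad [\neg]\, s[u] \approx t \lor C}
     {\abstr(([\neg]\, s[r] \approx t \lor C \lor D)\sigma)}
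\]
where $\sigma$ unifies $l$ and $u$, $u$ is not a variable,
$r\sigma \not\succeq l\sigma$, $t\sigma \not\succeq s\sigma$,
$l \approx r$ is strictly eligible, and $[\neg]\, s \approx t$ is
eligible, strictly so if it is positive.
\[
\IR{Equality factoring}\quad
\frac{s \approx t \lor l \approx r \lor C}
     {\abstr((l \approx r \lor t \not\approx r \lor C)\sigma)}
\]
where $\sigma$ unifies $s$ and $l$, $t\sigma \not\succeq s\sigma$,
$r\sigma \not\succeq l\sigma$, and $s \approx t$ is
eligible.\footnote{In~\cite{BW19} the condition on $l$ and $r$ is
  printed with the two terms interchanged. The example at the end of
  Sect.~7 there uses the rule as given here.}
\[
\IR{Close}\quad
\frac{C_1 \quad \cdots \quad C_n}{\Box}
\]
where $\{C_1,\dots,C_n\}$ is a $\B$-unsatisfiable set of BG clauses.

In the first three rules, the last or only premise is the \emph{main
premise}, and the conclusion has the form $\abstr(E\sigma)$. A
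\emph{ground instance} of such an inference is given by a simple
grounding substitution $\theta$ with $\sigma\theta = \theta$ such that
\begin{enumerate}[(i)]
\item the instantiated premises are FG clauses,
\item the ordering and eligibility conditions hold with $\theta$ in
  place of $\sigma$, and
\item in \IR{Superposition}, the instance of the left premise is smaller
  than that of the main premise.
\end{enumerate}
Its conclusion is $E\theta$, without abstraction.

\begin{lemma}
\label{lem:lifting}
Let weakly abstracted premises have the form required by one of the
first three rules, with $u$ not a variable. If a simple grounding
substitution $\theta$ maps the two terms to be unified to the same FG
term and satisfies {\rm(ii)} and {\rm(iii)}, then it gives a ground
instance of an inference from these premises.
\end{lemma}
\begin{proof}
Let $\mu$ be an idempotent most general unifier in the usual sense, so
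$\mu\theta = \theta$. For each abstraction variable $X$, the term $X\mu$
is BG, because $X\mu\theta = X\theta$ is. Let $\nu$ rename the ordinary
variables $y$ in these terms to new abstraction variables, and put
$y\nu\theta = y\theta$. Then $\sigma = \mu\nu$ is a simple, idempotent
most general unifier, $\theta$ is still simple, and
$\sigma\theta = \theta$. The ordering and eligibility conditions pass
from $\theta$ to $\sigma$ by stability. Since the unified term has a FG
instance under $\theta$, it is not a pure BG term, and (i) holds.
\qed
\end{proof}

\begin{definition}[Redundancy]
Let $N$ be a set of weakly abstracted clauses and
$G(N) = \sgi(N) \cup \Th$. A ground clause is \emph{composite} if it
follows from smaller clauses in $G(N)$. The following are
\emph{redundant} \wrt~$N$:
\begin{itemize}
\item a clause, if each of its simple ground instances is composite or
  in $\Th$;
\item a \IR{Close} inference, if $\Box \in N$;
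\item any other inference, if each of its ground instances has a
  composite premise, or a conclusion that follows from clauses in $G(N)$
  smaller than its main premise.
\end{itemize}
The set $N$ is \emph{saturated} if all inferences from non-redundant
clauses of $N$ are redundant.
\end{definition}

This is the criterion $\mathcal{R}^\mathcal{H}$ of~\cite{BW19} written
out. Condition (iii) and the restriction to non-redundant premises can
only make saturation a weaker hypothesis.

A \emph{derivation} is a sequence $N_0, N_1, \dots$ of sets of weakly
abstracted clauses in which all clauses of $N_i \setminus N_{i+1}$ are
redundant \wrt~$N_{i+1}$. Its \emph{limit} is
$\bigcup_i \bigcap_{j \ge i} N_j$. It is \emph{fair} if every inference
from non-redundant clauses of the limit is redundant \wrt\ some $N_i$.
It is a \emph{refutation} if some $N_i$ contains $\Box$; then so does
the limit, as $\Box$ is never redundant. In~\cite{BW19} the steps must
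also preserve $\B$-satisfiability. This makes refutations sound, but it
plays no role for completeness.

\begin{lemma}
\label{lem:union}
The union $\bigcup_i N_i$ of a fair derivation is saturated.
\end{lemma}
\begin{proof}
Redundancy \wrt\ a set implies redundancy \wrt\ its supersets. So a
non-redundant clause of the union is never deleted and is non-redundant
in the limit. Inferences from such clauses are redundant \wrt\ some
$N_i$, and hence \wrt\ the union.
\qed
\end{proof}

The next proposition is not used later. It shows that a prover can
achieve fairness by adding conclusions, although these are abstracted.

\begin{proposition}
An inference whose conclusion is in $N$ is redundant \wrt~$N$.
\end{proposition}
\begin{proof}
This is clear for \IR{Close}. Otherwise let the conclusion be
$\abstr(E\sigma)$, let $\theta$ give a ground instance, and let $L$ be
the literal $[\neg]\, s \approx t$ of the main premise. Then $E\theta$
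arises from the instantiated main premise by replacing $L\theta$ with
smaller literals. For \IR{Superposition} this uses
$(l \approx r)\theta \preceq L\theta$, which follows from
$l\theta \preceq s\theta$ if $L$ is negative and from (iii) if $L$ is
positive. It suffices to show $q\theta \prec s\theta$ for each target
$q$ of $E\sigma$. Indeed, Lemma~\ref{lem:abstr} then yields a clause in
$\sgi(N)$ that is equivalent to $E\theta$ and smaller than the
instantiated main premise.

A target is a proper subterm of a side. All sides of $E\theta$ are at
most $s\theta$, except possibly those coming from $C$ when $L$ is
selected. In that case Lemma~\ref{lem:targets} places $q$ within
$\zeta\sigma$ for a variable $\zeta$ of $C$. As $\zeta\sigma$ is not a
variable, $\zeta$ occurs in one of the unified terms. In
\IR{Superposition}, $\zeta$ is thus a proper subterm of $u$. In
\IR{Equality resolution}, $q$ is a BG subterm of $s\sigma = t\sigma$,
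which is a FG term because $L$ is selected. Either way, $q$ is a proper
subterm of $s\sigma$.
\qed
\end{proof}

\section{Refutational Completeness}
\label{sec:completeness}

All completeness results in this paper rest on the following theorem.

\begin{theorem}
\label{thm:model}
If $N$ is saturated and $\Box \notin N$, then $\sgi(N) \cup \Th$ has a
term-generated model $J$. If $\B$ is compact, then $J$ can be chosen to
satisfy the same ground BG equations as some $I \in \B$.
\end{theorem}
\begin{proof}
Call a clause of $\sgi(N)$ \emph{essential} if it is neither composite
nor in $\Th$. For each essential clause, fix a clause of $N$ of which it
is a simple instance, and let it inherit the selected literals of this
\emph{origin}.\footnote{The choice is arbitrary. The proof therefore
  also applies if ground instances of inferences are defined by one
  ground selection function that agrees with some origin of each
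  clause.}
Origins are non-redundant, so \IR{Close} does not apply to them. Hence
every finite set of essential BG clauses is $\B$-satisfiable. By
first-order compactness, some $\SB$-interpretation $I$ satisfies $\Th$
and all essential BG clauses. If $\B$ is compact, we take $I \in \B$.

\smallskip\noindent\emph{The interpretation.}
By recursion along $\succ$, we assign to every ground term $w$ a ground
term $w\nf \preceq w$ of the same sort. An equation $s \approx t$ counts
as true if $s\nf = t\nf$. A \emph{reason} for $w$ is an essential clause
$w \approx r \lor D$ without selected literals such that $w \succ r$,
the literal $w \approx r$ is maximal, and
\begin{center}
$D$ is false after every side $w$ in it has been replaced by $r$.
\end{center}
The last condition involves only terms smaller than $w$. It implies that
$w \approx r$ is strictly maximal, since a second copy would become
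$r \approx r$. For $w = f(w_1,\dots,w_n)$ we use the first of the
following cases that applies:
\[
w\nf = \begin{cases}
\text{the least ground BG term $v$ with $v^I = w^I$}
   & \text{if $w$ is BG,}\\
f(w_1\nf,\dots,w_n\nf)\nf
   & \text{if some $w_i\nf \neq w_i$,}\\
\text{$r\nf$, for the least reason $w \approx r \lor D$}
   & \text{if $w$ has a reason,}\\
w  & \text{otherwise.}
\end{cases}
\]
In all cases $f(w_1,\dots,w_n)\nf = f(w_1\nf,\dots,w_n\nf)\nf$, so the
true equations form a congruence. Let $J$ be the quotient of the ground
terms by it. Then $J$ agrees with $I$ on ground BG equations. By
induction $w\nf\nf = w\nf$, so $w\nf$ is the least term in the class of
$w$. Call $w$ \emph{normal} if $w\nf = w$. Subterms of normal terms are
normal. Domain elements are normal as well, since only domain elements
can be smaller, and $\Th$ keeps these apart.

\smallskip\noindent\emph{The least false clause.}
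Suppose that some clause of $G(N)$ is false in $J$, and let $F$ be the
least one. It is not composite, and by the choice of $I$ it is an
essential FG clause. Write $F = (L \lor C)\theta$, where $L \lor C$ is
its origin and $L\theta$ is a largest selected literal, or a largest
literal if none is selected. Let $L = [\neg]\, s \approx t$ with
$s\theta \succeq t\theta$. Since selected literals are FG and FG terms
are larger than BG terms, $s\theta$ is a FG term. For each variable
$\zeta$ of $L \lor C$, the term $\zeta\theta$ is normal. Otherwise,
replacing it by $\zeta\theta\nf$ would give a smaller false instance,
which is simple because $\nf$ maps BG terms to BG terms.

We will use Lemma~\ref{lem:lifting} to find a ground instance of an
inference that has essential premises, main premise $F$, and a false
conclusion. This is a contradiction: by saturation, the conclusion
follows from clauses in $G(N)$ that are smaller than $F$ and hence true.

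\smallskip
Case 1: $s\theta = t\theta$. Then $L$ is negative, and
\IR{Equality resolution} yields the false clause $C\theta$.

\smallskip
Case 2: $s\theta \succ t\theta$, $L$ is positive, and $C$ has a literal
$l \approx r$ with $l\theta = s\theta$ and $r\theta\nf = t\theta\nf$.
Maximality of $L\theta$ gives $r\theta \preceq t\theta \prec l\theta$.
So \IR{Equality factoring} yields the false clause
$(C \lor t \not\approx r)\theta$.

\smallskip
Case 3: neither of the above. We first show that $s\theta$ is not
normal. If $L$ is negative, then $s\theta\nf = t\theta\nf \prec s\theta$.
If $L$ is positive, then by maximality every literal of $C\theta$ with a
side $s\theta$ has the form $s\theta \approx v$ with
$v \preceq t\theta$, and $t\theta \approx v$ is false because Case~2
does not apply. Thus $F$ is a reason for $s\theta$, so $L\theta$ is
strictly maximal and again $s\theta\nf \prec s\theta$.

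Let $w$ be an innermost subterm of $s\theta$ that is not normal. It does
not lie within any $\zeta\theta$, so $w = u\theta$ for a non-variable
subterm $u$ of $s$. It is not a domain element either, so by
Lemma~\ref{lem:targets} it is a FG term. Hence $w\nf$ was defined by the
least reason for $w$. Renaming its origin and extending $\theta$, we
write this reason as $R = (l \approx r \lor D)\theta$ with
$l\theta = w$. Then $(l \approx r)\theta$ is true, and therefore
$D\theta$ is false.

We have $R \prec F$. If $L$ is positive and $w = s\theta$, this holds
because $F$ is also a reason for $w$ and, being false, differs from $R$.
Otherwise it follows from $(l \approx r)\theta \prec L\theta$. So
\IR{Superposition} yields the false clause
$([\neg]\, s[r] \approx t \lor C \lor D)\theta$.
\qed
\end{proof}

The general completeness theorem of Baumgartner and Waldmann follows at
once.

\begin{theorem}
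\label{thm:main}
Let $\B$ be compact, and let $N$ be sufficiently complete and
$\B$-unsatisfiable.
\begin{enumerate}[\rm(1)]
\item If $N$ is weakly abstracted and saturated, then $\Box \in N$.
\item Every fair derivation from $\abstr(N)$ is a refutation.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose not. Apply Thm.~\ref{thm:model} to $N$ for (1), and to the union
of the derivation for (2), using Lemmas~\ref{lem:union}
and~\ref{lem:abstr}. We obtain a term-generated model $J$ of
$\sgi(N) \cup \Th$ that agrees with some $I \in \B$ on ground BG
equations. As $I$ is term-generated, $t^I \mapsto t^J$ embeds $I$ into
the restriction of $J$ to $\SB$. By sufficient completeness, all ground
BG-sorted terms are named in $J$. So the embedding is an isomorphism,
and every ground instance of a clause in $N$ has the same truth value in
$J$ as a simple one. Hence $N$ is $\B$-satisfiable, a contradiction.
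\qed
\end{proof}

\section{Local Sufficient Completeness}
\label{sec:local}

Without sufficient completeness or compactness, the BG part of $J$ need
not belong to $\B$. We then exchange it. Let $I \in \B$, and let
$h : I_\xi \to J_\xi$ and $g : J_\xi \to I_\xi$ be arbitrary maps between
the carriers of each BG sort $\xi$. On FG sorts, let $h$ and $g$ be the
identity of $J_\xi$. The \emph{transfer} of $J$ to $I$ is the
$\Sigma$-interpretation $K$ that restricts to $I$ on $\SB$, has the FG
carriers of $J$, and interprets each FG operator $f$ by
\[
K_f(a_1,\dots,a_n) = g(J_f(h(a_1),\dots,h(a_n))).
\]

A ground substitution $\theta$ is \emph{smooth} if all BG-sorted
subterms of the terms $\zeta\theta$ are BG terms. Let
$\smgi(N) \subseteq \sgi(N)$ be the set of smooth ground instances of
$N$, and let $\Delta_I$ be the set of ground BG clauses true in $I$.

\begin{definition}[Local sufficient completeness]
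\label{def:local}
A clause set $N$ is \emph{locally sufficiently complete} if the
following holds for all $I \in \B$ and all models $J$ of
$\sgi(N) \cup \Delta_I$: each clause of $\smgi(N)$ follows from smaller
clauses in $\smgi(N) \cup \Delta_I$, or all BG-sorted terms in it are
named in $J$.
\end{definition}

The definition in~\cite{BW19} has a subset of $\Delta_I$ in place of
$\Delta_I$, and therefore implies this one.

\begin{theorem}
\label{thm:local}
Let $\B$ be compact, and let $N$ be locally sufficiently complete and
$\B$-unsatisfiable. Then every fair derivation from $\abstr(N)$ is a
refutation.
\end{theorem}
\begin{proof}
Suppose not, and take $I$ and $J$ as in the proof of
Thm.~\ref{thm:main}. Let $h$ be the embedding $t^I \mapsto t^J$, let $g$
be a left inverse of $h$, and let $K$ be the transfer. If all BG-sorted
subterms of a ground term $u$ are named in $J$, then $h(u^K) = u^J$.
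This follows by induction on $u$, since $h$ commutes with BG operators
and $h \circ g$ fixes the values of named terms. As $h$ is injective,
$K$ and $J$ agree on clauses built from such terms. Moreover,
$K \models \Delta_I$. So Def.~\ref{def:local} gives $K \models \smgi(N)$
by induction along $\succ$. Finally, all ground BG-sorted terms are
named in $K$, so every ground instance has the same truth value in $K$
as a smooth one. Hence $N$ is $\B$-satisfiable, a contradiction.
\qed
\end{proof}

\section{The Ground BG-sorted Term Fragment}
\label{sec:gbt}

Let $N$ be a finite clause set in which all terms headed by BG-sorted FG
operators are ground. In~\cite{BW19}, such terms are given names by
\emph{parameters}, which are BG constants that $\B$ interprets freely.
A (reckless) \IR{Define} step replaces a clause $C[t]$, where $t$ is an
innermost term headed by a BG-sorted FG operator, by
$\abstr(\hat t \approx \alpha)$ and $\abstr(C[\alpha])$. Here $\hat t$
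is the ground term obtained from $t$ by repeatedly substituting $q$ for
$\zeta$ according to the literals $\zeta \not\approx q$ of $C$, and
$\alpha$ is a parameter reserved for $\hat t$. The step preserves
$\B$-satisfiability, as $\alpha$ can be given the value of $\hat t$.

A \emph{pre-derivation} applies such steps to $\abstr(N)$ until
BG-sorted FG operators remain only as the heads $f$ of abstracted
\emph{definitions}, that is, of ground unit clauses
$f(t_1,\dots,t_n) \approx t$ with a BG term $t$. We denote its result by
$\Npre$.

\begin{lemma}
\label{lem:pre}
If some fair derivation from $\Npre$ is not a refutation, then
$\sgi(N) \cup \Th$ has a term-generated model $J$ in which all ground
BG-sorted terms occurring in $N$ are named.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:union} and Thm.~\ref{thm:model} give a term-generated
model $J$ of $\sgi(\Npre) \cup \Th$. We go backwards through the
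pre-derivation, using Lemma~\ref{lem:abstr}. Suppose that $J$ satisfies
$\hat t \approx \alpha$ and $\sgi(C[\alpha])$. If a simple ground
instance $C[t]\theta$ were false, then its disequations would be false.
So $t\theta$, $\hat t$, and $\alpha$ would have the same value, and
$C[\alpha]\theta$ would be false too. Hence $J$ satisfies $\sgi(N)$ and
all definitions that are introduced on the way or occur, abstracted, in
$\Npre$.

Now follow an occurrence of a BG-sorted FG operator in $N$ forwards, and
let $t$ be the term that it heads. The value of $\hat t$ in $J$ never
changes: abstraction is undone in $\hat t$, and \IR{Define} replaces
subterms by parameters of the same value. In the end the occurrence is
removed by \IR{Define} or heads a definition in $\Npre$. In both cases
the original term is named. For ground terms headed by BG operators the
claim follows by induction.
\qed
\end{proof}

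From here on, derivations play no further role. Fix $J$ as in
Lemma~\ref{lem:pre}, and let $T$ be the finite set of ground BG-sorted
terms occurring in $N$. For each $t \in T$ choose a ground BG term $t^*$
with the same value in $J$, such that
$f(t_1,\dots,t_n)^* = f(t_1^*,\dots,t_n^*)$ for BG operators $f$. The
following observation takes the place of compactness.

\begin{lemma}
\label{lem:finite}
Every finite set of ground BG literals that are true in $J$ is satisfied
by some $I \in \B$.
\end{lemma}
\begin{proof}
Otherwise the disjunction of their complements is in $\Th$ and false
in~$J$.
\qed
\end{proof}

In particular, some $I \in \B$ agrees with $J$ on all equations
$t^* \approx u^*$ with $t,u \in T$. For any such $I$ there are maps $h$
and $g$ with
\begin{equation}
\label{eq:match}
h((t^*)^I) = t^J \quad\text{and}\quad g(t^J) = (t^*)^I
\qquad\text{for all } t \in T.
\end{equation}

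\begin{lemma}
\label{lem:transfer}
Let $K$ be the transfer of $J$ to $I$ by maps satisfying
\eqref{eq:match}. Let $\theta$ and $\theta'$ be ground substitutions
with $(\zeta\theta')^J = h((\zeta\theta)^K)$ for all variables $\zeta$
of a clause $C \in N$. If $u$ occurs in $C$ and each BG-sorted subterm
of $u$ is ground or a variable, then $(u\theta')^J = h((u\theta)^K)$.
If an equation between two such terms is ground or FG-sorted, then its
$\theta$-instance holds in $K$ if and only if its $\theta'$-instance
holds in $J$.
\end{lemma}
\begin{proof}
We use induction on $u$ and show at the same time that $u^K = (u^*)^I$
for $u \in T$. For such $u$ this implies the first claim by
\eqref{eq:match}. Variables are covered by the hypothesis. If $u$ is
headed by a BG operator, then $u$ and its arguments are in $T$, and
$u^K = (u^*)^I$ by the choice of $u^*$. If $u$ is headed by a FG
operator, then $(u\theta)^K = g((u\theta')^J)$. This is $(u\theta')^J$
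if $u$ has a FG sort, and $(u^*)^I$ otherwise. The second claim holds
because $h$ is injective on FG sorts and, by \eqref{eq:match}, on the
values $(t^*)^I$.
\qed
\end{proof}

\begin{theorem}
\label{thm:gbt}
Let $N$ be a finite $\B$-unsatisfiable clause set in which all BG-sorted
terms are ground. Then every fair derivation from $\Npre$ is a
refutation.
\end{theorem}
\begin{proof}
Suppose not, and take $J$, $I$, and $K$ as above. Let $C\theta$ be a
ground instance of $C \in N$. A substitution $\theta'$ as in
Lemma~\ref{lem:transfer} exists because $J$ is term-generated, and it is
simple because $C$ has no BG variables. So $J \models C\theta'$, and the
lemma gives $K \models C\theta$. Hence $N$ is $\B$-satisfiable, a
contradiction.
\qed
\end{proof}

\section{Linear Arithmetic}
\label{sec:la}

Let $\Num$ be $\mathbb{Z}$ or $\mathbb{Q}$. Now $\SB$ consists of the
numbers in $\Num$, the symbols $+$, $-$, $<$, $\le$, multiplication by
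numbers (optional for $\mathbb{Z}$), and parameters. Up to isomorphism,
$\B$ consists of the standard interpretations over $\Num$, with
arbitrary values for the parameters. This class is not compact.

\begin{theorem}
\label{thm:la}
Let $N$ be a finite $\B$-unsatisfiable clause set in which every
occurrence of a term of the number sort is ground, a variable, or the
right-hand side of a positive literal $s < \zeta + k$ or
$s \le \zeta + k$ with a number $k \ge 0$. Then every fair derivation
from $\Npre$ is a refutation.
\end{theorem}
\begin{proof}
Suppose not, and take $J$, $T$, and the terms $t^*$ as in
Sect.~\ref{sec:gbt}. Let $A$ be the set of values in $J$ of ground BG
terms of the number sort. Since $J \models \Th$, all universal laws of
$\Num$ hold in $A$. So $A$ is an ordered abelian group containing
$\Num$, and an ordered vector space if $\Num = \mathbb{Q}$. Choose a
positive $\delta \in \Num$ of which all offsets $k$ in $N$ are integer
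multiples, with $\delta = 1$ for $\mathbb{Z}$. We will arrange that $h$
maps $\Num$ into $A$ and that
\begin{equation}
\label{eq:expand}
h \text{ is strictly increasing and } h(b+k) \ge h(b)+k
\quad\text{for } b \in \Num,\ k \in \mathbb{N}\delta.
\end{equation}

Call $a,b \in A$ \emph{close} if $|a-b| \le n\delta$ for some
$n \in \mathbb{N}$. This is an equivalence relation with convex classes.
Let $S$ consist of $0$ and the terms $t^*$ of the number sort. Closeness
of values in $J$ splits $S$ into classes $S_1 < \dots < S_m$. For $s,t$
in the same class there is an integer $i$ such that $J$ satisfies either
$s \approx t + i\delta$ or $t + i\delta < s < t + (i+1)\delta$. By
Lemma~\ref{lem:finite}, we can choose the $I \in \B$ of
Sect.~\ref{sec:gbt} so that it also satisfies these finitely many
relations and orders $S$ as $J$ does.

For each $j$, the map
\[
h_j(s^I + i\delta) = s^J + i\delta \qquad (s \in S_j,\ i \in \mathbb{Z})
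\]
is then well-defined and strictly increasing. For $\mathbb{Z}$ it is
total. For $\mathbb{Q}$ we make it total by linear interpolation between
consecutive points of its domain. In both cases
$h_j(b+\delta) = h_j(b)+\delta$, and all values of $h_j$ are close to
those of $S_j$. Cut $\Num$ into $m$ consecutive intervals, the $j$th
containing $s^I$ for all $s \in S_j$, and let $h$ agree with $h_j$ on
the $j$th interval. This is consistent with \eqref{eq:match}. Property
\eqref{eq:expand} holds within each interval because it holds for $h_j$.
It holds across intervals because values on a later interval exceed
those on an earlier one by more than any multiple of~$\delta$.

Choose $g$, and $h$ on the sorts of $<$ and $\le$, according to
\eqref{eq:match}, and let $K$ be the transfer. As $N$ is
$\B$-unsatisfiable, some ground instance $C\theta$ with $C \in N$ is
false in $K$. Since $h$ maps $\Num$ into $A$, there is a \emph{simple}
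$\theta'$ as in Lemma~\ref{lem:transfer}. We show that $C\theta'$ is
false in $J$, which contradicts $J \models \sgi(N)$. Ground literals and
FG-sorted literals are covered by that lemma. Equations and comparisons
between variables and ground terms of the number sort keep their truth
values, because $h$ is strictly increasing. Finally, let $s < \zeta + k$
be a literal of $C$, and put $a = (s\theta)^K$ and
$b = (\zeta\theta)^K$. Then $a \ge b+k$, so
\[
(s\theta')^J = h(a) \ge h(b+k) \ge h(b)+k = (\zeta\theta')^J + k .
\]
For a literal $s \le \zeta + k$ the same holds with the first inequality
strict.
\qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have proved the completeness of hierarchic superposition with weak
abstraction by extending a background interpretation directly. In the
model construction, weak abstraction is needed at one point only: it
ensures that an innermost non-normal subterm in Case~3 is a FG term.

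Compactness of $\B$ serves only to place the initial background
interpretation in $\B$. Without it, the calculus still refutes every $N$
for which $\sgi(N) \cup \Th$ is unsatisfiable. Completeness for a
fragment can therefore be shown by looking at the input alone. In
particular, Thms.~\ref{thm:gbt} and~\ref{thm:la} hold without the
restriction to ``suitable'' simplifications imposed in~\cite{BW19}, and
Thm.~\ref{thm:la} does not require domain elements to be abstracted out.

\begin{thebibliography}{99}

\bibitem{BG94}
L.~Bachmair and H.~Ganzinger.
Rewrite-based equational theorem proving with selection and
simplification.
\emph{J. Log. Comput.}, 4(3):217--247, 1994.

\bibitem{BG01}
L.~Bachmair and H.~Ganzinger.
Resolution theorem proving.
In \emph{Handbook of Automated Reasoning}. Elsevier and MIT Press, 2001.

\bibitem{BGW94}
L.~Bachmair, H.~Ganzinger, and U.~Waldmann.
Refutational theorem proving for hierarchic first-order theories.
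\emph{Appl. Algebra Eng. Commun. Comput.}, 5:193--212, 1994.

\bibitem{BW13}
P.~Baumgartner and U.~Waldmann.
Hierarchic superposition with weak abstraction.
In \emph{CADE-24}, LNCS 7898. Springer, 2013.

\bibitem{BW19}
P.~Baumgartner and U.~Waldmann.
Hierarchic superposition revisited.
arXiv:1904.03776, 2019.

\bibitem{BBCW20}
A.~Bentkamp, J.~Blanchette, S.~Cruanes, and U.~Waldmann.
Superposition for lambda-free higher-order logic.
arXiv:2005.02094, 2020.

\bibitem{GM09}
Y.~Ge and L.~de~Moura.
Complete instantiation for quantified formulas in satisfiability modulo
theories.
In \emph{CAV}, LNCS 5643. Springer, 2009.

\bibitem{HVW17}
M.~Horbach, M.~Voigt, and C.~Weidenbach.
On the combination of the Bernays--Sch\"onfinkel--Ramsey fragment with
simple linear integer arithmetic.
arXiv:1705.08792, 2017.

\bibitem{HR91}
J.~Hsiang and M.~Rusinowitch.
Proving refutational completeness of theorem-proving strategies: The
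transfinite semantic tree method.
\emph{J. ACM}, 38(3), 1991.

\bibitem{Kruglov13}
E.~Kruglov.
\emph{Superposition Modulo Theory}.
Doctoral dissertation, Universit\"at des Saarlandes, 2013.

\bibitem{NO79}
G.~Nelson and D.~C. Oppen.
Simplification by cooperating decision procedures.
\emph{ACM Trans. Program. Lang. Syst.}, 1(2):245--257, 1979.

\bibitem{Peterson83}
G.~E. Peterson.
A technique for establishing completeness results in theorem proving
with equality.
\emph{SIAM J. Comput.}, 12(1):82--100, 1983.

\bibitem{Waldmann24}
U.~Waldmann.
On the (in-)completeness of destructive equality resolution in the
superposition calculus.
arXiv:2405.03367, 2024.

\end{thebibliography}

\end{document}
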